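\documentclass[conference,a4paper,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Uv}{\mathbf{U}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\iv}{\mathbf{i}}
\newcommand{\tmax}{\tau_{\max}}

\title{On the Universality of Single-User Codes:\\ The Asynchronous Unsourced MAC and Arbitrary Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an unsourced code needs no multi-user design once the frames of the users are offset, even by one symbol. To every memoryless $K$-user unsourced channel we associate one explicit single-user channel whose information rate is $1/K$ of the sum rate. Every code that is good for this channel, and has balanced symbol statistics, is a good common codebook for almost every ordering of its coordinates and for all distinct sub-linear delays. On the two-user adder channel we determine the asymptotic equivocation of every linear code exactly: a code is good if and only if its equivocation at erasure probability $\epsilon\le 1/2$ stays below $\epsilon^2$. The mechanism extends beyond multiple access. We prove that, for every randomly interleaved and dithered code, a binary-input channel with arbitrary memory is asymptotically no worse than a mixture of memoryless symmetric channels with the same information spectrum. Hence any code family that achieves capacity on all memoryless symmetric channels, such as Reed--Muller codes, achieves the uniform-input random-coding limit of every binary-input channel and multiple-access channel. The results concern optimal decoding, and a rate loss of $o(1)$ turns them into vanishing block error probability.
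\end{abstract}

\begin{IEEEkeywords}
Multiple-access, unsourced, asynchrony, interleaving, universality, Reed--Muller codes, channels with memory
\end{IEEEkeywords}

\section{Introduction}

In unsourced random access \cite{Pol} all users of a multiple-access channel (MAC) transmit from one codebook, and the receiver has only the structure of this codebook to tell their messages apart. It is natural to ask whether a code built for a single user can serve this purpose. Under perfect synchronization it generally cannot. On the two-user unsourced binary adder channel (2-UBAC), linear codes are limited to $1/2$ bit per user, whereas the capacity is $3/4$ \cite{LP}.

Fengler, Lancho, Narayanan and Polyanskiy \cite{FLNP} found that a frame offset removes this limit for two ensembles. Random linear codes reach $3/4$, and LDPC codes optimized for the 2-UBAC reach $0.73$ under belief propagation (BP). Stopping sets in this setting were studied further in \cite{Rit}. The authors of \cite{FLNP} also point to a more basic question, which ensemble calculations do not answer: which property of a given code makes it a good unsourced codebook?

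In this work we show that under asynchrony a single-user property suffices. This holds for any fixed number of users and any memoryless noise. It is enough that the code has balanced symbol statistics and is reliable on one point-to-point channel $W$, which we write down, and this requirement costs no rate. The only operation applied to the code is one reordering of its coordinates, common to all users. For linear codes on the 2-UBAC we obtain a necessary and sufficient condition. We then prove a similar reduction for channels with arbitrary memory, without any stationarity, ergodicity or finite-state assumption. An interleaver is usually viewed as a way of discarding channel memory, together with the rate that memory offers. Under optimal decoding, a code designed for memoryless channels turns out to collect all of that rate.

The classical tool for transferring a fixed code to a new channel is the bound of Shulman and Feder \cite{SF}. It reaches capacity when the weight spectrum is nearly binomial, which fails for Reed--Muller (RM) codes of constant rate. RM codes achieve capacity on erasure channels \cite{KKM} and on binary memoryless symmetric (BMS) channels \cite{RP,AS}. Arguments specific to their algebraic structure have been extended to a MAC with correlated additive noise \cite{ASAU} and to indecomposable finite-state channels \cite{PKCR}. Spatially coupled codes were found numerically to be nearly universal on the Gaussian MAC and on intersymbol-interference channels \cite{YNPN,NYPN}; see \cite{YJNP} for proofs in erasure models and \cite{Kas} for Markov noise. Each of these works treats one code family. Our inequalities hold code by code and use no symmetry, sparsity or weight enumerator.

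Our single-user channels come from the chain rule, as in rate splitting, diagonal layering and multistage decoding \cite{GRUW,Fos,PSS,HSPT}. Those schemes arrange several codewords so that they can be peeled off one at a time. Here each user sends one codeword, the codewords overlap almost completely, and in general none can be decoded first. An iterative receiver, as in interleave-division multiple access \cite{IDMA}, does not explain the result either, since a capacity-achieving code gives no extrinsic information above capacity \cite{PSSh}. We instead replace the true channel by the memoryless one a few symbols at a time and show that no step helps the receiver appreciably. This follows the interpolation method \cite{Mon05} and uses the pinning lemma \cite{Mon08,RT,CKPZ}. Such arguments usually need a convexity condition on the model. In Theorems~\ref{thm:mac} and~\ref{thm:mem} the sign of each step comes from data processing, so no condition is needed. Theorem~\ref{thm:exact} uses a discrete form of adaptive interpolation \cite{BM}. Its formula is a counterpart, for arbitrary linear codes, of the Maxwell construction \cite{MMU} and of the rank formula for sparse matrices \cite{Rank}.

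The contributions of the paper are the following:
\begin{itemize}
\item A reduction of the asynchronous $K$-user unsourced MAC to one single-user channel, with no loss in rate (Theorem~\ref{thm:mac}).
\item An exact asymptotic formula for the equivocation of every linear code on the asynchronous 2-UBAC (Theorem~\ref{thm:exact}).
\item A reduction of every binary-input channel to BMS channels with the same information spectrum (Theorem~\ref{thm:mem}).
\item As consequences, reordered RM codes achieve the capacity of the asynchronous $K$-user unsourced adder channel, and the uniform-input limits of arbitrary channels and MACs (Corollaries~\ref{cor:rm}--\ref{cor:genmac}).
\end{itemize}
Thus BMS channels are the only test that a universal code has to pass. We do not give an efficient decoder, except that for linear codes on the 2-UBAC optimal decoding is Gaussian elimination.

\section{Channel Model}
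\label{sec:model}

Fix $K\ge2$ and a memoryless channel $V(y|x_1,\dots,x_K)$ with a finite input alphabet $\Xc$. We assume that $V$ is invariant under permutations of its inputs. Output alphabets are arbitrary standard Borel spaces, logarithms are binary, $h$ is the binary entropy function, and TV denotes total variation distance.

The users draw $\Xv_1,\dots,\Xv_K$ independently and uniformly from a code $\Cc\subset\Xc^n$ of rate $\frac1n\log|\Cc|$. They share an \emph{ordering} $\pi$, a permutation of $[1:n]$ that is known to the receiver and places \emph{coordinate} $\pi(j)$ of a codeword at \emph{position} $j$ of the frame. User $u$ has delay $\tau_u\in[0:\tmax]$, where $\tmax<n$. The receiver knows the delays and observes
\begin{equation}
Y_t\sim V\big(\cdot\,|\,X_{1,\pi(t-\tau_1)},\dots,X_{K,\pi(t-\tau_K)}\big),\qquad \tmax<t\le n,
\label{eq:model}
\end{equation}
and possibly further outputs at the frame boundaries. The per-user error probability $P_e$ is the expected fraction of transmitted messages missing from a decoded list of size $K$.

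We write $\Xv=(\Xv_1,\dots,\Xv_K)$, and call $X_i=(X_{1,i},\dots,X_{K,i})$ its $i$-th \emph{column}. For a distribution $P$ on $\Xc$, let $\eta$ be the expected TV between the empirical distribution of the $n$ columns and $P^K$. A code sequence is \emph{balanced} if $\eta\to0$. A binary linear code of dual distance at least $3$, or any coset of it, has pairwise independent uniform columns. In that case $\eta\le\sqrt{2^K/n}$ for uniform $P$.

For a single-user channel $W$, let $H_\Cc(W)$ be $1/n$ times the conditional entropy of a uniform codeword given its output under $W^n$. A code sequence is \emph{good} for $W$ if $H_\Cc(W)\to0$. By Fano's inequality this follows from vanishing bit or block error probability. In the same way, we call a code sequence good for a MAC if its equivocation there is $o(n)$.

\begin{remark}
The ordering is part of the code design. It changes neither the linearity of a code nor its performance on any memoryless single-user channel.
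\end{remark}

\section{Single-User Codes as Common Codebooks}

For $s\in[0:K-1]$, let $W_s$ be the channel seen by one input of $V$ when the other $K-1$ inputs are i.i.d.\ $P$ and $s$ of them are revealed to the receiver. Let $W$ be the channel that picks $s$ uniformly, reveals it, and applies $W_s$. Denote by $I_{\rm sum}$ the mutual information between $K$ i.i.d.\ inputs of law $P$ and the output of $V$. The chain rule gives
\begin{equation}
I(P,W)=\frac1K\sum_{s=0}^{K-1}I(P,W_s)=\frac{I_{\rm sum}}{K}.
\label{eq:chain}
\end{equation}

\begin{theorem}
\label{thm:mac}
Let the delays be pairwise distinct and let $\pi$ be uniform. Then every code $\Cc$ satisfies
\begin{equation}
\frac1nH(\Xv|\Yv,\pi)\le K H_\Cc(W)+O\Big(\eta^{1/3}+n^{-1/9}+\frac{\tmax}{n}\Big),
\end{equation}
where the implied constant depends only on $K$ and $|\Xc|$.\hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mac}.
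\end{IEEEproof}

The idea is to detach the positions of the frame from the code in a random order. A detached position sends dummy symbols into the MAC. In exchange, each of its $K$ code symbols is observed through a private copy of $W_s$, where $s$ counts the interfering symbols that are still attached. In the end the MAC output is useless and every user has its own channel $W$.

To see that a step does not help the receiver, split the information in an affected MAC output into two parts. The first concerns the interferers, and it can only shrink when a partly predictable code symbol becomes an unpredictable dummy. The second concerns the code symbol given the interferers, and it is what $W_s$ supplies. Asynchrony is needed so that the $K$ symbols of a column enter $K$ different channel uses.

\begin{corollary}
\label{cor:pe}
Let $\tmax=o(n)$, and let $\Cc_n$ be balanced, good for $W$, and of rate tending to $R>0$.
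\begin{enumerate}
\item For all but a vanishing fraction of the orderings, the equivocation is $o(n)$ simultaneously for all patterns of distinct delays.
\item For any distribution on such patterns, there are orderings and subcodes of rate $R-o(1)$ with $P_e\to0$. If $\Cc_n$ is binary linear and $P$ is uniform, the subcodes can be chosen linear.\hfill$\square$
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:pe}.
\end{IEEEproof}

Call a sequence of binary codes \emph{BMS-universal} of rate $R\in(0,1)$ if its rate tends to $R$ and it is good for every BMS channel of capacity larger than $R$. Reeves and Pfister \cite{RP} proved that RM codes of increasing length and rate tending to $R$ have vanishing bit error probability on every such channel. They are therefore BMS-universal.

\begin{corollary}
\label{cor:rm}
Let $\Xc=\{0,1\}$, let $P$ be uniform, and let $0<R<I_{\rm sum}/K$. If $W$ is symmetric, as for the adder channel and the BPSK Gaussian MAC, then Corollary~\ref{cor:pe} applies to RM codes of rate tending to $R$. For any other $V$ it applies to suitable cosets of these codes.\hfill$\square$
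\end{corollary}
\begin{IEEEproof}
These codes have dual distance at least $4$, so they and their cosets are balanced. The first claim follows from \eqref{eq:chain}. The average of $H_{\Cc+\dv}(W)$ over uniform $\dv$ equals $H_\Cc(W')$, where $W'$ adds a revealed uniform bit to its input and then applies $W$. This is a BMS channel of capacity $I_{\rm sum}/K$, which gives the second claim.
\end{IEEEproof}

On the adder channel $I_{\rm sum}$ is the entropy of a Binomial$(K,1/2)$ variable, which is the sum capacity \cite{SO}. So one RM code, shared by all users, is capacity-achieving for every $K$.

\section{Linear Codes on the Adder Channel}

Goodness for $W$ is sufficient but not necessary. We now find the exact condition in the setting of \cite{FLNP}. Two users share a linear code $\Cc\subset\mathbb F_2^n$, a uniform ordering $\pi$ and a uniform dither $\dv\in\mathbb F_2^n$. With $c_{u,j}=(-1)^{X_{u,\pi(j)}\oplus d_j}$ inside the frame and $c_{u,j}=0$ outside, the receiver observes $Y_t=c_{1,t}+c_{2,t-\tau}$ for all $t$. We write $H_\Cc(\epsilon)$ for $H_\Cc(\mathrm{BEC}(\epsilon))$, where $\mathrm{BEC}(\epsilon)$ is the binary erasure channel.

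\begin{theorem}
\label{thm:exact}
For every binary linear code and every delay $1\le\tau<n$,
\begin{equation}
\frac1nH(\Xv_1,\Xv_2|\Yv,\pi,\dv)=2\max_{0\le\epsilon\le1/2}\big[H_\Cc(\epsilon)-\epsilon^2\big]+O\Big(n^{-1/8}+\frac\tau n\Big),
\label{eq:exact}
\end{equation}
with an absolute implied constant.\hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

For $\tau=o(n)$, a sequence of linear codes is therefore good for this channel if and only if
\begin{equation}
\limsup_{n\to\infty}H_{\Cc_n}(\epsilon)\le\epsilon^2\qquad\text{for all }\epsilon\in[0,1/2].
\label{eq:parabola}
\end{equation}
Since $H_\Cc(1/2)\ge R-1/2$, the endpoint of \eqref{eq:parabola} gives the capacity bound $R\le3/4$. The derivative of $H_\Cc$ is the EXIT function of the code. Density evolution in \cite{FLNP} asks the BP version of this function to stay below the line $2\epsilon$, whereas optimal decoding needs only the integrated inequality. The criterion also tolerates a linear number of weight-two codewords. This agrees with the finding of \cite{FLNP} that variable nodes of degree one are useful.

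\section{Channels with Arbitrary Memory}

\subsection{Reduction to Memoryless Channels}

Consider any channel that maps $\Uv\in\{0,1\}^n$ to an output $Y$. It may include modulation, fading, interference, insertions or deletions. For uniform $\Uv$, define the normalized information density
\begin{equation}
\imath=1+\frac1n\log\PP(\Uv|Y).
\end{equation}
Its law, the information spectrum, governs the performance of uniform random codes \cite{VH}. In this section $\Xv$ is a single uniform codeword of $\Cc\subset\{0,1\}^n$. It is sent as $U_j=X_{\pi(j)}\oplus d_j$, with $\pi$ and $\dv$ uniform and known to the receiver. We write $C(W)$ for the capacity of a BMS channel $W$.

\begin{theorem}
\label{thm:mem}
For every channel with input $\{0,1\}^n$ there are a finite-valued function $T$ of $(\Uv,Y)$ and BMS channels $W_T$ such that
\begin{equation}
\EE\,|C(W_T)-\imath|=O(n^{-1/16})
\label{eq:spectrum}
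\end{equation}
and, for every code $\Cc$,
\begin{equation}
\frac1nH(\Xv|Y,\pi,\dv)\le\EE\,H_\Cc(W_T)+O(n^{-1/16}).
\label{eq:mem}
\end{equation}
The implied constants are absolute.\hfill$\square$
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:mem}.
\end{IEEEproof}

The channel $W_T$ is essentially the one seen by an input bit when the receiver has $Y$ and all bits that precede it in a random order. A receiver that ignores memory has only $Y$, and obtains a lower rate in general. The variable $T$ accounts for global states, such as a slow fade.

\subsection{Universality}

\begin{corollary}
\label{cor:univ}
If $\Cc_n$ is BMS-universal of rate $R$, then uniformly over all channels
\begin{equation}
\frac1nH(\Xv|Y,\pi,\dv)=\EE\,(R-\imath)^++o(1).
\end{equation}
No interleaved and dithered code sequence of rate tending to $R$ has an asymptotically smaller equivocation.\hfill$\square$
\end{corollary}

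Now let $Y$ be the output of an arbitrary channel with inputs $\Uv_1,\dots,\Uv_K\in\{0,1\}^n$, which need not be symmetric or memoryless. For independent uniform inputs and $S\subset[1:K]$, put $\imath_S=|S|+\frac1n\log\PP(\Uv_S|Y,\Uv_{S^c})$.

\begin{corollary}
\label{cor:genmac}
Let user $u$ employ a BMS-universal sequence of rate $R_u$ with its own independent ordering and dither. Suppose that for some $\delta>0$ and all nonempty $S$,
\begin{equation}
\PP\Big(\imath_S<\sum_{u\in S}R_u+\delta\Big)\to0.
\label{eq:han}
\end{equation}
Then the joint equivocation of the $K$ codewords is $o(n)$.\hfill$\square$
\end{corollary}
\begin{IEEEproof}
Both corollaries are proved in Appendix~\ref{app:univ}.
\end{IEEEproof}

Condition \eqref{eq:han} describes the interior of the general MAC region of \cite{Han} for uniform inputs. Both corollaries apply to RM codes. As in Appendix~\ref{app:pe}, an equivocation of $o(n)$ gives vanishing block error probability after a rate loss of $o(1)$.

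\section{Numerical Examples}

On the adder channel with $K=2$, the channel $W$ is equivalent to $\mathrm{BEC}(1/4)$. With $K=3$ it delivers its input with probability $7/12$, erases it with probability $1/6$, and acts as a binary symmetric channel with crossover probability $1/3$ otherwise. Its capacity is $0.6038$. The design of a three-user unsourced code thus reduces to the design of a code for this BMS channel.

Table~\ref{tab:ex} evaluates \eqref{eq:exact}. For a direct sum of $[m,m-1]$ parity-check codes, $H_\Cc(\epsilon)=\epsilon-(1-(1-\epsilon)^m)/m$. For $m=3$ this equals $\epsilon^2-\epsilon^3/3$, so the code is good for the asynchronous 2-UBAC although it is not good for any nontrivial erasure channel. For $m=4$ the maximum is at $\epsilon=(3-\sqrt5)/2$. RM codes and extended primitive narrow-sense BCH codes of limiting rate $R\in(0,1)$ have vanishing bit erasure probability for $\epsilon<1-R$ \cite{KKM}. Hence $H_\Cc(\epsilon)\to(\epsilon-1+R)^+$ for these codes.

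\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Code & Rate & Limit of equivocation$/n$\\
\hline\hline
No coding & $1$ & $0.5$\\
Direct sum of $[4,3]$ codes & $3/4$ & $0.0451$\\
Direct sum of $[3,2]$ codes & $2/3$ & $0$\\
RM, extended BCH & $R$ & $(2R-3/2)^+$\\
\hline
\end{tabular}
\caption{Values of \eqref{eq:exact} on the asynchronous 2-UBAC.}
\label{tab:ex}
\end{table}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Pol} Y. Polyanskiy, ``A perspective on massive random-access,'' in \emph{Proc. IEEE ISIT}, 2017.
\bibitem{LP} G. Liva and Y. Polyanskiy, ``On coding techniques for unsourced multiple-access,'' in \emph{Proc. Asilomar Conf.}, 2021.
\bibitem{FLNP} A. Fengler, A. Lancho, K. Narayanan, and Y. Polyanskiy, ``On the advantages of asynchrony in the unsourced MAC,'' arXiv:2305.06985, 2023.
\bibitem{Rit} F. Ritter, J. Mandelbaum, A. Fengler, H. J\"akel, and L. Schmalen, ``Removal of small weight stopping sets for asynchronous unsourced multiple access,'' arXiv:2501.12186, 2025.
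\bibitem{SF} N. Shulman and M. Feder, ``Random coding techniques for nonrandom codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, 1999.
\bibitem{KKM} S. Kudekar, S. Kumar, M. Mondelli, H. D. Pfister, E. \c{S}a\c{s}o\u{g}lu, and R. Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{RP} G. Reeves and H. D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{AS} E. Abbe and C. Sandon, ``A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. IEEE FOCS}, 2023.
\bibitem{ASAU} D. Abdelhadi, C. Sandon, E. Abbe, and R. Urbanke, ``Reed--Muller codes for quantum Pauli and multiple access channels,'' preprint, 2025.
\bibitem{PKCR} H. D. Pfister, N. Kashyap, J.-F. Chamberland, and G. Reeves, ``Reed--Muller codes achieve the symmetric capacity on finite-state channels,'' preprint, 2026.
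\bibitem{YNPN} A. Yedla, P. S. Nguyen, H. D. Pfister, and K. R. Narayanan, ``Universal codes for the Gaussian MAC via spatial coupling,'' arXiv:1110.0252, 2011.
\bibitem{NYPN} P. S. Nguyen, A. Yedla, H. D. Pfister, and K. R. Narayanan, ``Spatially-coupled codes and threshold saturation on intersymbol-interference channels,'' arXiv:1107.3253, 2011.
\bibitem{YJNP} A. Yedla, Y.-Y. Jian, P. S. Nguyen, and H. D. Pfister, ``A simple proof of threshold saturation for coupled vector recursions,'' arXiv:1208.4080, 2012.
\bibitem{Kas} K. Kasai, ``Spatially coupled MacKay-Neal codes on symmetric Markov noise: A reduction to BMS channels,'' arXiv:2610.00227, 2026.
\bibitem{GRUW} A. J. Grant, B. Rimoldi, R. Urbanke, and P. A. Whiting, ``Rate-splitting multiple access for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, 2001.
\bibitem{Fos} G. J. Foschini, ``Layered space-time architecture for wireless communication in a fading environment when using multi-element antennas,'' \emph{Bell Labs Tech. J.}, vol. 1, 1996.
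\bibitem{PSS} H. D. Pfister, J. B. Soriaga, and P. H. Siegel, ``On the achievable information rates of finite state ISI channels,'' in \emph{Proc. IEEE GLOBECOM}, 2001.
\bibitem{HSPT} J. Hou, J. E. Smee, H. D. Pfister, and S. Tomasin, ``Implementing interference cancellation to increase the EV-DO Rev A reverse link capacity,'' \emph{IEEE Commun. Mag.}, vol. 44, 2006.
\bibitem{IDMA} L. Ping, L. Liu, K. Wu, and W. K. Leung, ``Interleave-division multiple-access,'' \emph{IEEE Trans. Wireless Commun.}, vol. 5, 2006.
\bibitem{PSSh} M. Peleg, A. Sanderovich, and S. Shamai, ``On extrinsic information of good binary codes operating over Gaussian channels,'' \emph{Eur. Trans. Telecommun.}, vol. 18, 2007.
\bibitem{Mon05} A. Montanari, ``Tight bounds for LDPC and LDGM codes under MAP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Mon08} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
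\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM SODA}, 2012.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins, and L. Zdeborov\'a, ``Information-theoretic thresholds from the cavity method,'' \emph{Adv. Math.}, vol. 333, 2018.
\bibitem{BM} J. Barbier and N. Macris, ``The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference,'' \emph{Probab. Theory Relat. Fields}, vol. 174, 2019.
\bibitem{MMU} C. M\'easson, A. Montanari, and R. Urbanke, ``Maxwell construction: The hidden bridge between iterative and maximum a posteriori decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{Rank} A. Coja-Oghlan, A. A. Erg\"ur, P. Gao, S. Hetterich, and M. Rolvien, ``The rank of sparse random matrices,'' in \emph{Proc. ACM-SIAM SODA}, 2020.
\bibitem{SO} L. A. Shepp and I. Olkin, ``Entropy of the sum of independent Bernoulli random variables and of the multinomial distribution,'' in \emph{Contributions to Probability}. Academic Press, 1981.
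\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.
\bibitem{Han} T. S. Han, ``An information-spectrum approach to capacity theorems for the general multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\end{thebibliography}

\appendices

\section{Proof of Theorem \ref{thm:mac}}
\label{app:mac}

In all proofs we may assume that $n$ is large. We use three elementary facts.
\begin{itemize}
\item[(F1)] Suppose an observation is generated, with fresh noise, from a variable taking at most $M$ values. Adding or deleting it changes an equivocation by at most $\log M$.
\item[(F2)] If $A,A'$ take values in a set of size $M$ and the laws of $(A,B)$ and $(A',B')$ are within TV $\theta$, then $|H(A|B)-H(A'|B')|\le1+\theta\log M$. To see this, couple the pairs optimally and condition on whether they agree.
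\item[(F3)] Two exchangeable sequences of length $n$ can be coupled so that they differ in no more places than the $\ell_1$ distance of their count vectors. To see this, draw the counts, align the two sequences as far as possible, and apply one uniform permutation to both.
\end{itemize}
We first build a sequence of hybrid channels. Lemma~\ref{lem:pin} shows that the symbols involved in one step are nearly independent, and Lemma~\ref{lem:step} compares consecutive hybrids. Put
\begin{equation}
r=\lceil n^{2/3}\rceil,\qquad\delta=\eta+r^{-1/2},\qquad k=\lceil\delta^{-2/3}\rceil,
\end{equation}
and note that $k^2\le r$.

\subsection{The Hybrid Channels}

Read times and positions in \eqref{eq:model} modulo $n$, so that there are $n$ outputs. This adds $\tmax$ outputs, which by (F1) lowers the equivocation by $O(\tmax)$. The symbol of user $u$ at position $j$ now enters exactly one channel use, where it meets position $j+\tau_u-\tau_v$ of each user $v\ne u$. Since the delays are distinct, the $K$ positions in a channel use are distinct. Call two positions \emph{adjacent} if they meet in some channel use.

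List the positions in an auxiliary order. Cut the list into $B$ consecutive \emph{batches} of size $k$, followed by a \emph{reserve} of between $2r$ and $2r+k$ positions. Let $s(u,j)$ be the number of $v\neq u$ for which $j+\tau_u-\tau_v$ precedes $j$ in the list, and let $N_{u,s}=|\{j:s(u,j)=s\}|$.

If the order is generated by i.i.d.\ uniform keys, then $N_{u,s}$ has mean $n/K$ and variance $O(n)$. The expected number of adjacent pairs that lie in a common batch is $O(k)$. By Markov's inequality we can fix an order in which $N_{u,s}=n/K+O(\sqrt n)$ for all $u,s$, and only $O(k)$ batches contain an adjacent pair.

For $b\in[0:B]$, hybrid $b$ is defined as follows.
\begin{itemize}
\item Positions in batches $1,\dots,b$ send their code symbols into the MAC. All other positions send hidden dummy symbols, which are i.i.d.\ $P$ across users and positions.
\item For every position $j$ in batches $b+1,\dots,B$ and every $u$, the receiver gets a \emph{side observation} of $X_{u,\pi(j)}$ through an independent copy of $W_{s(u,j)}$.
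\item The receiver also gets $\pi$, an independent uniform $\ell\in[0:r-1]$, and the columns $X_{\pi(j)}$ for the first $\ell$ positions $j$ of the reserve. We call these positions \emph{pinned}.
\end{itemize}
Let $E_b$ be the equivocation of $\Xv$ in hybrid $b$. By (F1),
\begin{equation}
H(\Xv|\Yv,\pi)\le E_B+O(r+\tmax).
\label{eq:endB}
\end{equation}

In hybrid $0$ the MAC outputs are independent of $\Xv$. Add side observations for the reserve at a cost of $O(r)$. The joint equivocation is at most the sum over $u$ of the equivocation of $\Xv_u$ given its own side observations. Since $\pi$ is uniform, the indices $s$ assigned to the coordinates of $\Xv_u$ are exchangeable with counts $N_{u,s}$. By (F3) they can be coupled to i.i.d.\ uniform indices with $O(\sqrt n)$ differences on average. Hence
\begin{equation}
E_0\le nKH_\Cc(W)+O(r).
\label{eq:end0}
\end{equation}

\subsection{One Step}

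Let $J$ be batch $b$ and assume that it contains no adjacent pair. Its symbols enter $kK$ distinct channel uses. Every other input of these channel uses is either a code symbol from an earlier batch or a dummy. Collect these code symbols in $\xi=(\xi_j)_{j\in J}$, where $\xi_j$ lists those that meet position $j$.

Let $D$ consist of $\ell$, the pinned columns, the other $n-kK$ MAC outputs, the side observations of later batches, and the values of $\pi$ on the other batches and on the pinned positions. The pair $(\Xv,D)$ has the same law in hybrids $b$ and $b-1$, and it determines $\xi$. The dummies in our $kK$ channel uses are independent of $(\Xv,D)$, because each dummy enters only one channel use.

Let $\Gamma$ be the set of coordinates whose positions are not recorded in $D$, so that $|\Gamma|\ge r$. Given $(\Xv,D)$, the tuple $\iv=(i_j)_{j\in J}$ with $i_j=\pi(j)$ is a uniform sample from $\Gamma$ without replacement. Write $X_\iv=(X_{i_j})_{j\in J}$, and let $m_i$ be the conditional law of the column $X_i$ given $D$.

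We compare the true law of $(D,\xi,\iv,X_\iv)$ with an \emph{ideal law}. Under the ideal law $(D,\xi)$ keeps its true distribution. Given $(D,\xi)$, the $k$ pairs of index and column are i.i.d., with the index $i$ uniform on $\Gamma$ and the column drawn from $m_i$.

\begin{lemma}
\label{lem:pin}
The true law and the ideal law are within TV $O(k/\sqrt r)$.\hfill$\square$
\end{lemma}
\begin{IEEEproof}
Let $D_0$ be $D$ without $\ell$ and without the pinned coordinates and columns. Given $(\Xv,D_0)$ and $\ell$, the pinned coordinates followed by $\iv$ are distributed as the first $\ell+k$ entries of a uniform listing $a_1,a_2,\dots$ of the coordinates not recorded in $D_0$. Conditioning on this listing throughout, define
\begin{equation}
f(l)=H(X_{a_{l+1}}|D_0,X_{a_1},\dots,X_{a_l}),\qquad g(l)=H(X_{a_{l+1}}|D_0,\xi,X_{a_1},\dots,X_{a_l}).
\end{equation}
The chain rule gives $\sum_{l<r}[f(l)-g(l)]\le H(\xi)=O(k)$. Since $0\le g\le K\log|\Xc|$, telescoping gives $\sum_{l<r}[g(l)-g(l+s)]\le sK\log|\Xc|$.

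Consider the expected divergence between the law of $X_\iv$ given $(D,\xi,\iv)$ and the product $\prod_jm_{i_j}$. By exchangeability of the listing it equals
\begin{equation}
\frac1r\sum_{l=0}^{r-1}\sum_{s=0}^{k-1}\big[f(l)-g(l+s)\big]=O(k^2/r).
\end{equation}
Pinsker's inequality bounds the corresponding TV by $O(k/\sqrt r)$. Sampling $\iv$ with replacement adds at most $k^2/r\le k/\sqrt r$.
\end{IEEEproof}

\begin{lemma}
\label{lem:step}
If batch $b$ contains no adjacent pair, then $E_b\le E_{b-1}+O(\sqrt k+k^2\delta)$.\hfill$\square$
\end{lemma}
\begin{IEEEproof}
Denote the outputs of the $kK$ channel uses by $Y_J$ in hybrid $b$ and by $Y_J'$ in hybrid $b-1$. Let $F_J$ be the side observations of $J$ in hybrid $b-1$. The values of $\pi$ on the unpinned reserve are irrelevant, so
\begin{equation}
E_{b-1}-E_b=I(\Xv;Y_J|D,\iv)-I(\Xv;Y_J',F_J|D,\iv).
\end{equation}
By the chain rule, and because $Y_J'$ and $F_J$ are independent given $(\Xv,D,\iv)$,
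\begin{align}
I(\Xv;Y_J|D,\iv)&=I(\xi;Y_J|D,\iv)+I(X_\iv;Y_J|\xi,D,\iv),\label{eq:att}\\
I(\Xv;Y'_J,F_J|D,\iv)&\le I(\xi;Y'_J|D)+I(X_\iv;F_J|D,\iv).\label{eq:det}
\end{align}
Each term on the right is a difference of two conditional entropies of a variable with $2^{O(k)}$ values. By (F2) and Lemma~\ref{lem:pin}, we may evaluate all four under the ideal law at a cost of $O(1+k^2\delta)$. We compare them in pairs.

\emph{First terms.} Since $\iv$ and $\xi$ are independent given $D$, we have $I(\xi;Y_J|D,\iv)\ge I(\xi;Y_J|D)$. Given only $(D,\xi)$, the $k$ columns are i.i.d.\ with law $\bar m=|\Gamma|^{-1}\sum_{i\in\Gamma}m_i$. In the true model, $\bar m$ is the conditional expectation given $D$ of the empirical distribution of $(X_i)_{i\in\Gamma}$. Given its size, $\Gamma$ is a uniform subset independent of $\Xv$. The expected TV between $\bar m$ and $P^K$ is thus at most $\eta+O(r^{-1/2})=O(\delta)$. Replacing $\bar m$ by $P^K$ turns $Y_J$ into $Y_J'$, so (F2) gives
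\begin{equation}
I(\xi;Y_J|D,\iv)\ge I(\xi;Y_J'|D)-O(1+k^2\delta).
\label{eq:first}
\end{equation}

\emph{Second terms.} A value $z$ of $\xi_j$ consists of $K$ lists of symbols, of lengths $s(1,j),\dots,s(K,j)$. Over all $j$ there are $O(1)$ possible values. Consider $K$ independent uses of $V$, where the $u$-th takes entry $u$ of a column, the $u$-th list of $z$, and hidden i.i.d.\ symbols in its remaining inputs. Let $\varphi_D(z)\in[0,K\log|\Xc|]$ be the mutual information between a column of law $m_i$ and these $K$ outputs, averaged over $i\in\Gamma$. Under the ideal law,
\begin{equation}
I(X_\iv;Y_J|\xi,D,\iv)=\EE\sum_{j\in J}\varphi_D(\xi_j),\qquad I(X_\iv;F_J|D,\iv)=\EE\sum_{j\in J}\varphi_D(\xi_j'),
\label{eq:second}
\end{equation}
where $\xi'$ consists of the i.i.d.\ symbols revealed by the channels $W_{s(u,j)}$.

The count vector of $(\xi_j')_{j\in J}$ is within $O(\sqrt k)$ of its deterministic mean in expected $\ell_1$ distance. The entries of $\xi$ are distinct entries of $O(k)$ columns sampled without replacement. Hence the marginal laws of $\xi$ and $\xi'$ are within TV $O(k\eta+k^2/n)=O(k\delta)$. The count vector of $(\xi_j)_{j\in J}$ is therefore within $O(\sqrt k+k^2\delta)$ of the same deterministic vector. Since $\varphi_D$ is bounded, the two quantities in \eqref{eq:second} differ by $O(\sqrt k+k^2\delta)$, whatever the dependence between $\xi$ and $D$. Together with \eqref{eq:att}--\eqref{eq:first} this proves the lemma.
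\end{IEEEproof}

Each of the $O(k)$ batches with an adjacent pair changes the equivocation by $O(k)$, by (F1). Summing over all batches,
\begin{equation}
E_B-E_0\le O\big(n/\sqrt k+nk\delta+k^2\big)=O(n\delta^{1/3}).
\end{equation}
With \eqref{eq:endB}, \eqref{eq:end0} and $\delta^{1/3}\le\eta^{1/3}+n^{-1/9}$, this proves Theorem~\ref{thm:mac}.

\section{Proof of Corollary \ref{cor:pe}}
\label{app:pe}

We use only the outputs in \eqref{eq:model}. A transposition in $\pi$ affects at most $2K$ of them, so it changes the equivocation by $O(1)$. By the Azuma--Hoeffding inequality for permutations, a deviation of $n^{2/3}$ from the mean has probability $\exp(-\Omega(n^{1/3}))$. Part 1 follows from Theorem~\ref{thm:mac} and a union bound over at most $n^K$ delay patterns.

For part 2, choose $\gamma\to0$ with $\gamma n\to\infty$ and $H(\Xv|\Yv,\pi)\le\gamma^2n$ for all patterns. Let $\mathcal L\subset\Cc^K$ be the set of tuples of posterior probability at least $2^{-\gamma n}$. Then $|\mathcal L|\le2^{\gamma n}$, and $\PP(\Xv\notin\mathcal L)\le\gamma$ by Markov's inequality.

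Assign independent uniform words of $\Cc$ to $2^\kappa$ messages, where $\kappa=\lfloor\log|\Cc|-2\gamma n\rfloor$. With probability $1-o(1)$ the transmitted messages are distinct. Their codewords then have the law of $\Xv$ and are independent of all other codewords. The probability that another message has its codeword in some tuple of $\mathcal L$ is at most $K2^{-\gamma n}$. The decoder that outputs the messages appearing in $\mathcal L$ therefore has vanishing average error probability. Some ordering and some assignment do at least as well as the average.

In the linear case, encode by a uniformly random linear map from $\mathbb F_2^\kappa$ to $\Cc$. With probability $1-o(1)$ the transmitted messages are linearly independent. The same argument then excludes every message outside their span. It remains to reject the tuples $A\Xv$, where $A$ is a binary $K\times K$ matrix other than the identity.

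Since $R>0$ and the code is good for $W$, the output of $V$ depends on its inputs. By symmetry there is a binary quantization $\hat Y$ of the output whose law depends on each input. Let the decoder also require the empirical law of the candidate inputs and $\hat Y_t$ to be close to the law induced by uniform inputs.

For all but $O(n)$ pairs of times, the $2K$ positions involved are distinct. Balance and Chebyshev's inequality thus show that the empirical law of $\big((X_{v,\pi(t-\tau_u)})_{u,v},\hat Y_t\big)$ converges in probability. In the limit the $K^2$ bits are i.i.d.\ uniform, and $\hat Y$ is generated from those with $u=v$. If row $u$ of $A$ is not the $u$-th unit vector, then in the limit candidate input $u$ is either constant or independent of $\hat Y$ and the other candidate inputs. Each of the finitely many wrong matrices therefore gives a limit different from the required law. For a small enough fixed tolerance, with probability $1-o(1)$ the true tuple passes the test and all of these fail.

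\section{Proof of Theorem \ref{thm:exact}}
\label{app:exact}

\subsection{Reduction to a Dimension}

List the coordinates of two copies of $\Cc$ in independent uniform orders, and pair the coordinates of equal rank. For $a+e\le n$, declare $a$ pairs \emph{tied}, $e$ pairs \emph{free} and the rest \emph{pinned}. Let $\mathcal N(a,e)$ be the space of $(v_1,v_2)\in\Cc^2$ that agree on every tied pair and vanish on every pinned pair, and let $G(a,e)=\EE\dim\mathcal N(a,e)$. The pairs are exchangeable, so it does not matter which pairs take which role. Changing the role of one pair changes the dimension by at most $2$. Comparing $e$ erasures with a binomial number of them gives
\begin{equation}
G(0,e)=2nH_\Cc(e/n)+O(\sqrt n).
\label{eq:G0}
\end{equation}

The bits $d_t\oplus d_{t-\tau}$ for $\tau<t\le n$ are i.i.d.\ uniform. Hence, as observed in \cite{FLNP}, the events $\{Y_t=0\}$ at these times are i.i.d.\ with probability $1/2$, independently of the codewords and of $\pi$. The posterior of $\Xv$ is uniform on a coset of a subspace of $\Cc^2$. In this subspace the pair $(\pi(t),\pi(t-\tau))$ is tied if $Y_t=0$ and pinned otherwise, and $2\tau$ boundary coordinates vanish.

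The map $t\mapsto t-\tau$ consists of $\tau$ paths, which we join into one cycle. After conjugation by $\pi$, the pairing of coordinates becomes a uniform $n$-cycle. A uniform permutation has $O(\log n)$ cycles on average. Joining them, and conjugating both permutations by a further uniform one, couples it to a uniform $n$-cycle with $O(\log n)$ differences on average. With $A=\lfloor n/2\rfloor$ we conclude that
\begin{equation}
H(\Xv_1,\Xv_2|\Yv,\pi,\dv)=G(A,0)+O(\tau+\sqrt n).
\label{eq:GA}
\end{equation}

\subsection{Increments of the Dimension}

Let $e\ge1$, and let $\mathcal F$ record the tied and the pinned pairs. Given $\mathcal F$, a free pair consists of independent uniform free coordinates of the two copies. Each coordinate is a linear form on $\mathcal N(a,e)$. Let $b_u$ be the fraction of free coordinates of copy $u$ whose form is nonzero, and put $\beta(a,e)=\EE b_1=\EE b_2$. Let $c(a,e)$ be the probability that the two forms of a free pair are equal and nonzero.

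Pinning a free pair lowers the dimension by the rank of its two forms. Tying it lowers the dimension by one if the forms differ. The first decrease exceeds the second by one if both forms are nonzero, and equals it otherwise. Therefore
\begin{align}
G(a,e)-G(a,e-1)&=2\beta(a,e)-c(a,e),\label{eq:inc1}\\
G(a+1,e-1)-G(a,e-1)&=\EE[b_1b_2].\label{eq:inc2}
\end{align}

\begin{lemma}
\label{lem:conc}
For each $a$, the function $\beta(a,e)$ is nondecreasing in $e$, and
\begin{equation}
\sum_{e=1}^{n-a}\Big(c(a,e)+\big|\EE[b_1b_2]-\beta(a,e)^2\big|\Big)=O(n^{3/4}).
\end{equation}
\hfill$\square$
\end{lemma}
\begin{IEEEproof}
Take two free pairs and pin the second. The copy-1 form of the first pair stays zero if it was zero. It becomes zero if it was equal to the copy-2 form of the second pair. These two coordinates have the same joint law as a free pair. Thus $\beta(a,e)-\beta(a,e-1)\ge c(a,e)$ for $e\ge2$. This gives monotonicity and $\sum_ec(a,e)\le2$.

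Let $k=\lceil n^{3/4}\rceil$ and $e\ge k$. Let $Z$ be the loss of dimension when the copy-1 coordinates of $k$ free pairs are set to zero, one after another. Then $\EE[Z|\mathcal F]\le kb_1$. The $s$-th of these constraints lowers the dimension with probability at least $\beta(a,e-s+1)$, so $\EE Z\ge k\beta(a,e-k+1)$. A transposition in either listing changes $Z$ by $O(1)$, so $\mathrm{Var}(Z)=O(n)$. Consequently
\begin{equation}
\EE|b_1-\beta(a,e)|=2\,\EE\big(\beta(a,e)-b_1\big)^+\le2\big[\beta(a,e)-\beta(a,e-k+1)\big]+O(\sqrt n/k).
\end{equation}
The left side bounds $|\EE[b_1b_2]-\beta(a,e)^2|$. The sum over $e\ge k$ is $O(k+n^{3/2}/k)$, and the terms with $e<k$ add at most $k$.
\end{IEEEproof}

\subsection{Interpolation}

Let $M=\lceil n^{7/8}\rceil$. Start a Markov chain at $(A,e)$ with $e$ uniform on $[0:M-1]$. From $(a+1,e)$, move to $(a,e+1)$ with probability $w(a,e)$ and to $(a,e)$ otherwise. Assume that $w(a,e)$ is nondecreasing in $e$. Then no state ever has probability above $1/M$. Indeed, if this holds before a step, the probability of $(a,e)$ after it is at most $[1-w(a,e)+w(a,e-1)]/M\le1/M$.

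Write $\beta=\beta(a,e+1)$ and $w=w(a,e)$ for a step from $(a+1,e)$. By \eqref{eq:inc1} and \eqref{eq:inc2}, the expected decrease of $G$ in this step is $\beta^2-2w\beta$, up to the summand of Lemma~\ref{lem:conc} at $(a,e+1)$. Over the $A$ steps these errors add up to $O(An^{3/4}/M)=O(n^{7/8})$ in expectation. The final value of $e$ differs from $\sum w$ by $O(M+\sqrt n)$ in mean absolute value, where sums run along the path. Since $H_\Cc$ is $1$-Lipschitz, \eqref{eq:G0} yields
\begin{equation}
G(A,0)=\EE\Big[2nH_\Cc\Big(\frac1n\sum w\Big)+\sum(\beta^2-2w\beta)\Big]+O(n^{7/8}).
\label{eq:sumrule}
\end{equation}

For the lower bound, take the constant $w=2\epsilon$ with $\epsilon\in[0,1/2]$. Since $\beta^2-2w\beta\ge-w^2$, we get $G(A,0)\ge2n[H_\Cc(\epsilon)-\epsilon^2]-O(n^{7/8})$.

For the upper bound, take $w(a,e)=\beta(a,e+1)$, which is nondecreasing by Lemma~\ref{lem:conc}. Put $\epsilon=\frac1n\sum\beta\in[0,1/2]$. The Cauchy--Schwarz inequality gives $\sum\beta^2\ge(n\epsilon)^2/A\ge2n\epsilon^2$. On every path the bracket in \eqref{eq:sumrule} is thus at most $2n[H_\Cc(\epsilon)-\epsilon^2]$. Together with \eqref{eq:GA} this proves the theorem.

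\section{Proof of Theorem \ref{thm:mem}}
\label{app:mem}

We may generate $\Xv$, $\pi$ and $(\Uv,Y)$ independently and then set $d_j=X_{\pi(j)}\oplus U_j$. We write $p*q=p(1-q)+q(1-p)$ and use the bound $|h(p)-h(q)|\le2\sqrt{|p-q|}$. Put $b=\lceil n^{3/4}\rceil$, $L=\lceil n^{1/4}\rceil$ and $r=\lceil n^{1/2}\rceil$.

\subsection{Construction of the Memoryless Channels}

List the positions in a uniform order, and let $f(s)$ be the average entropy of the $(s+1)$-th input given $Y$ and the first $s$ inputs. Then $f$ is nonincreasing, takes values in $[0,1]$, and sums to $H(\Uv|Y)$. Cut the list into at most $L$ consecutive \emph{blocks} of size $b$, the last possibly shorter. Let $p_j$ be the probability of $U_j=1$ given $Y$ and the inputs in all earlier blocks. Averaged over the order,
\begin{equation}
\sum_j\EE h(p_j)-H(\Uv|Y)=\sum_{s=0}^{n-1}\big[f(b\lfloor s/b\rfloor)-f(s)\big]\le b.
\end{equation}
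Fix a sequence of blocks for which the left side is at most $b$.

Round $p_j$ to a nearest point $\hat p_j$ of $\{(l-\frac12)/L:l\in[1:L]\}$. The binary divergence between $p_j$ and $\hat p_j$ is at most $\log(e)\,(p_j-\hat p_j)^2/(\hat p_j(1-\hat p_j))\le2/L$. Let $Q(\cdot|Y)$ be the law that generates the blocks in order, with independent Bernoulli$(\hat p_j)$ bits inside each block. Then
\begin{equation}
\Delta:=\EE\log\frac{\PP(\Uv|Y)}{Q(\Uv|Y)}\le b+\frac{2n}L=O(n^{3/4}).
\end{equation}

Let $T$ list the histogram of the values $\hat p_j$ in each block, so that $H(T)\le L^2\log(n+1)$. Let $W_T$ draw $p$ from the histogram of all $n$ values, reveal it, and flip the input with probability $p$. This is a BMS channel with $C(W_T)=1-\frac1n\sum_jh(\hat p_j)$.

Now shuffle each block uniformly, independently of everything else, and call the resulting list $j_1,\dots,j_n$. Let $\tilde p_t$ be the probability of $U_{j_t}=1$ given this list, $Y$, $T$ and $U_{j_1},\dots,U_{j_{t-1}}$. By the chain rule, the expected divergences between $\tilde p_t$ and $\hat p_{j_t}$ sum to $\Delta+I(\Uv;T|Y)=O(n^{3/4})$. Pinsker's inequality gives
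\begin{equation}
\sum_t\EE|\tilde p_t-\hat p_{j_t}|=O(n^{7/8}).
\label{eq:ptilde}
\end{equation}

To prove \eqref{eq:spectrum}, write
\begin{equation}
-\log Q(\Uv|Y)-\sum_jh(\hat p_j)=\sum_t(U_{j_t}-\hat p_{j_t})\log\frac{1-\hat p_{j_t}}{\hat p_{j_t}}.
\end{equation}
The logarithms are predictable and at most $\log(2L)$ in absolute value. The terms $U_{j_t}-\tilde p_t$ are martingale differences. With \eqref{eq:ptilde}, the right side therefore has mean absolute value $O(n^{7/8}\log n)$. The negative part of a log-likelihood ratio has mean at most $1$ under the law in its numerator, so $\EE|\log\PP(\Uv|Y)-\log Q(\Uv|Y)|\le\Delta+2$. This proves \eqref{eq:spectrum}. In particular,
\begin{equation}
H(\Uv|Y)\le\sum_j\EE h(\hat p_j)+O(n^{15/16}).
\label{eq:HU}
\end{equation}

\subsection{Interpolation}

Put $i_t=\pi(j_t)$. This is a uniform listing of the coordinates, independent of $(j_t)_t$. Given $T$, and independently of everything else, draw $p_t'$ from the histogram of the block containing $j_t$ and draw $Z_t\sim\text{Bernoulli}(p'_t)$. Define the side observation $F_t=(p_t',X_{i_t}\oplus Z_t)$.

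For $t\in[0:n-r]$, the receiver in hybrid $t$ gets
\begin{itemize}
\item $Y$, $T$ and both listings;
\item the bits $X_{i_s}\oplus U_{j_s}$ for $s\le t$, and the observations $F_s$ for $t<s\le n-r$;
\item an independent uniform $\ell\in[0:r-1]$ and the pinned bits $X_{i_{n-r+1}},\dots,X_{i_{n-r+\ell}}$.
\end{itemize}
Let $E_t$ be the equivocation of the \emph{pair} $(\Xv,\Uv)$ in hybrid $t$. Then
\begin{equation}
H(\Xv|Y,\pi,\dv)\le E_{n-r}+H(T)+r.
\label{eq:mend}
\end{equation}

In hybrid $0$, the pair $(\Uv,Y)$ is independent of $\Xv$ and its observations given $T$. Add the $r$ missing side observations, at a cost of at most $r$. Given $T$, the parameters $p'$ assigned to the coordinates are then exchangeable. Their count vector has the same mean as under $W_T^n$, and in both cases its expected $\ell_1$ deviation is at most $\sqrt{Ln}$. By (F1) and (F3),
\begin{equation}
E_0\le H(\Uv|Y)+n\,\EE H_\Cc(W_T)+O(r+\sqrt{Ln}).
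\label{eq:mstart}
\end{equation}

Fix $t\ge1$ and write $i=i_t$, $j=j_t$. Let $D$ be the data common to hybrids $t-1$ and $t$, without $j_t,\dots,j_n$, and put $m=\PP(X_i=1|D)$. Given $(\Xv,\Uv,D)$, the omitted positions are in uniform order within their blocks. They carry no information on $(\Xv,\Uv)$ by themselves, and only $j$ enters an observation. The same is true of $p_t'$, since $D$ contains $T$. Hence
\begin{align}
E_t&=H(\Xv,\Uv|D)-H(X_i\oplus U_j|D,j),\label{eq:Et}\\
E_{t-1}&=H(\Xv,\Uv|D)-\EE h(m*p'_t)+\EE h(p_t').\label{eq:Et1}
\end{align}
We bound $H(X_i\oplus U_j|D,j)$ from below in three steps.

\emph{Pinning.} Neither $X_{i_t}$ nor $X_{i_{n-r+\ell+1}}$ enters an observation in $D$, so the two coordinates are exchangeable. Replace the first by the second and average over $\ell$. The chain rule gives $I(X_i;U_j|D,j)\le H(U_j)/r=1/r$. By Pinsker's inequality and the continuity bound for $h$,
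\begin{equation}
H(X_i\oplus U_j|D,j)\ge\EE h\big(m*\PP(U_j=1|D,j)\big)-O(r^{-1/4}).
\end{equation}

\emph{Data processing.} The data $D$ are generated from $Y$, $T$, the first $t-1$ listed positions and their inputs, and independent randomness. Thus $\PP(U_j=1|D,j)=\EE[\tilde p_t|D,j]$. Since $h(m*\cdot)$ is concave,
\begin{equation}
\EE h\big(m*\PP(U_j=1|D,j)\big)\ge\EE h(m*\tilde p_t)\ge\EE h(m*\hat p_j)-2\,\EE\sqrt{|\tilde p_t-\hat p_j|}.
\end{equation}

\emph{Sampling.} Given $(D,\Uv)$, the position $j$ is uniform on the $w_t$ positions of its block that are not among $j_1,\dots,j_{t-1}$. These form a uniform subset of the block, independent of $(\Uv,Y)$. The histogram of $\hat p$ on this subset is within expected TV $\sqrt{L/w_t}$ of the histogram of the block. As $m$ is a function of $D$,
\begin{equation}
\EE h(m*\hat p_j)\ge\EE h(m*p_t')-\sqrt{L/w_t}.
\end{equation}

Summed over $t$, the three error terms are $O(n^{7/8})$, $O(n^{15/16})$ by \eqref{eq:ptilde}, and $O(L\sqrt{Lb})=O(n^{3/4})$. From \eqref{eq:Et} and \eqref{eq:Et1} we obtain
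\begin{equation}
E_{n-r}\le E_0-\sum_{t\le n-r}\EE h(p_t')+O(n^{15/16})\le E_0-H(\Uv|Y)+O(n^{15/16}).
\end{equation}
The last step uses $\sum_{t\le n}\EE h(p_t')=\sum_j\EE h(\hat p_j)$ and \eqref{eq:HU}. Combining this with \eqref{eq:mend} and \eqref{eq:mstart} proves \eqref{eq:mem}.

\section{Proofs of Corollaries \ref{cor:univ} and \ref{cor:genmac}}
\label{app:univ}

\begin{IEEEproof}[Proof of Corollary \ref{cor:univ}]
Fix $0<\delta<1-R$. Every BMS channel is equivalent to a revealed mixture of binary symmetric channels with crossover probabilities in $[0,1/2]$. Round these probabilities up to a fine grid, round the weights down to a finer grid, and give the leftover weight to crossover probability $1/2$. This degrades every channel of capacity at least $R+\delta$ to one of finitely many channels of capacity larger than $R$. Hence $H_{\Cc_n}(W)\to0$ uniformly over $C(W)\ge R+\delta$.

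If $C(W)<R+\delta$, let $W'$ act as $W$ and also reveal the input with probability $\alpha$, where $\alpha(1-C(W))=R+\delta-C(W)$. Then $C(W')=R+\delta$. For any prior, a bit has entropy at most $1-C(W)$ given its output under $W$. So $H_\Cc(W)\le H_\Cc(W')+R+\delta-C(W)$. Letting $\delta\to0$ slowly gives $H_{\Cc_n}(W)\le(R-C(W))^++o(1)$ uniformly in $W$. Theorem~\ref{thm:mem} now yields the upper bound.

For any code, Bayes' rule gives
\begin{equation}
-\log\PP(\Xv|Y,\pi,\dv)=\log|\Cc|-n\imath+\log\frac{dP_{Y|\pi,\dv}}{dP_Y}(Y).
\end{equation}
The left side is nonnegative, and the negative part of the last term has mean at most $1$. The equivocation is therefore at least $\EE(\log|\Cc|-n\imath)^+-1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:genmac}]
As in Appendix~\ref{app:mem}, we regard $(\pi_u,\dv_u)$ as side information generated from the uniform input $\Uv_u$. Put $\delta'=\delta/(2K)$. Let $B_u$ consist of an independent uniformly random map from $\{0,1\}^n$ to strings of $\lceil n(1-R_u-\delta')\rceil$ bits, together with its value at $\Uv_u$.

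Consider the input tuples that satisfy $\imath_S\ge\sum_{u\in S}R_u+\delta$ for all nonempty $S$. By \eqref{eq:han}, the true tuple is one of them with probability $1-o(1)$. At most $2^{n\sum_{u\in S}(1-R_u)-n\delta}$ of them differ from the true tuple exactly on $S$. The probability that one of these matches all the $B_u$ is at most $2^{-n\delta/2}$. By Fano's inequality, $H(\Uv_1,\dots,\Uv_K|Y,B_1,\dots,B_K)=o(n)$.

We replace $B_u$ by $(\pi_u,\dv_u)$ for $u=1,\dots,K$ in turn, and show that the equivocation stays $o(n)$. Let $Y'$ consist of $Y$ and the current side information of the other users. The random map is independent of $(\Uv_u,Y')$. Hence $-\log\PP(\Uv_u|Y')$ is the sum of two terms. The first is the self-information of the value of the map given the map and $Y'$, which is at most $n(1-R_u-\delta')+o(n)$ with probability $1-o(1)$. The second is $-\log\PP(\Uv_u|Y',B_u)$, which is nonnegative and has mean $o(n)$.

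The channel from $\Uv_u$ to $Y'$ thus has $\imath\ge R_u+\delta'/2$ with probability $1-o(1)$, and the negative part of $\imath$ has mean at most $1/n$. Corollary~\ref{cor:univ} gives $H(\Uv_u|Y',\pi_u,\dv_u)=o(n)$. Moreover,
\begin{equation}
H(\Uv_1,\dots,\Uv_K|Y',\Uv_u)\le H(\Uv_1,\dots,\Uv_K|Y',B_u)=o(n),
\end{equation}
because $B_u$ is generated from $\Uv_u$. Adding these two bounds completes the step. After $K$ steps, the inputs together with the orderings and dithers determine all codewords.
\end{IEEEproof}

\end{document}
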